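\documentclass[10pt,reqno,oneside]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\d}{{\mathrm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Kh}{\widehat K}
\newcommand{\Eh}{\widehat E}
\newcommand{\bK}{\mathbf K}
\newcommand{\bE}{\mathbf E}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sd}{sd}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{rem}[theo]{Remark}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title[Transition asymptotics of the sine kernel determinant]{On the transition asymptotics of the sine kernel determinant: a proof by counting eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
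Bothner, Deift, Its and Krasovsky used Riemann-Hilbert methods to find the large $s$ behavior of the sine kernel determinant $\det(I-\gamma K_s)$, $\gamma=1-e^{-2v}$, uniformly for $0<v\leq(1-\delta)s$. We derive their theorem from the prolate spheroidal differential equation. A Wronskian identity moves the problem to the imaginary axis, where two terms of the expansion of a positive solution of a Riccati equation suffice. The argument treats all $v$ at once and uses no parametrices and no earlier asymptotics of the determinant. It improves the error from $s^{-1/4}\ln s$ to $s^{-1}\ln s$ and evaluates the integral term of the theorem in closed form.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec1}

For $s>0$, denote by $K_s$ the integral operator on $L^2(-1,1)$ whose kernel is
\begin{equation*}
K_s(x,y)=\frac{\sin s(x-y)}{\pi(x-y)},
\end{equation*}
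and put $\gamma=1-e^{-2v}$ and $\kappa=\frac vs$ with $v\geq0$. Then $\det(I-\gamma K_s)$ is the expectation of $e^{-2v\sharp}$, where $\sharp$ counts the particles of the bulk-scaled $\beta=2$ log gas in an interval of length $\frac{2s}{\pi}$.\smallskip

If $v$ is held fixed as $s\to\infty$, then by the work of Basor and Widom \cite{BW} and of Budylin and Buslaev \cite{BB} the determinant is asymptotic to $e^{-4vs/\pi}(4s)^{2v^2/\pi^2}b^2(v)$. Here, with Euler's constant $\gamma_E$,
\begin{equation}\label{b}
b(v)=e^{(1+\gamma_E)\frac{v^2}{\pi^2}}\prod_{j=1}^\infty\Big(1+\frac{v^2}{\pi^2j^2}\Big)^je^{-\frac{v^2}{\pi^2j}}.
\end{equation}
For $v$ proportional to $s$, Dyson \cite{Dy} predicted oscillations governed by a theta function. A formula which covers both regimes was proved by Bothner, Deift, Its and Krasovsky \cite{I,II}. To state it, define $a,V,c,\tau$ as functions of $\kappa\in(0,1)$ by
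\begin{gather}
\kappa=\int_a^1\sqrt{\frac{\mu^2-a^2}{1-\mu^2}}\,\d\mu,\qquad V=-\frac1\pi\int_{-a}^a\sqrt{\frac{a^2-\mu^2}{1-\mu^2}}\,\d\mu,\label{aV}\\
c=\frac i2\bigg(\int_a^1\frac{\d\mu}{\sqrt{(1-\mu^2)(\mu^2-a^2)}}\bigg)^{-1},\qquad
\tau=2c\int_{-a}^a\frac{\d\mu}{\sqrt{(a^2-\mu^2)(1-\mu^2)}}.\label{ctau}
\end{gather}
Let $\theta_j(x)=\theta_j(x|\tau)$ be the Jacobi theta functions, with $\theta_3(x)=\sum_{n\in\mathbb Z}e^{i\pi\tau n^2+2\pi inx}$ and $\theta_0\equiv\theta_4$. Abbreviate $d=-\frac\tau4$, $\ell=\theta_0'/\theta_0$ and $\ell_\pm=\ell(x\pm d)$, and set
\begin{align}
\Xi_j&=2\,\frac{\theta_3^2(0)}{\theta_3^2(x)}\,\frac{\theta_j(x+d)\theta_j(x-d)}{\theta_j^2(d)},\nonumber\\
\Theta_0&=5c^2\Big\{\frac{\theta_0''(x+d)}{\theta_0(x+d)}+\frac{\theta_0''(x-d)}{\theta_0(x-d)}-2\ell'(d)\Big\}+14c^2\ell_+\ell_-+4c^2\big\{\ell_+-\ell_--\ell(d)\big\}\ell(d)\nonumber\\
&\qquad-2c(1+a)\big\{\ell_+-\ell_--2\ell(d)\big\}-2(2+a),\nonumber\\
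M(x,\kappa)&=\frac{\Xi_0\Theta_0+6a\,\Xi_2}{48a(1+a)}+\frac{i\kappa}{4\pi}\,\frac{\theta_3''(x)}{\theta_3(x)}\,\frac{\d\tau}{\d\kappa}.\label{M}
\end{align}
We prove the following. Its first part, with the weaker bound $s^{-1/4}\ln s$ for $J$, is \cite[Theorem 1.4]{I}.

\begin{theo}\label{main}
Let $0<\delta<1$. There are positive $s_0$ and $C_0$, depending only on $\delta$, such that for $s\geq s_0$ and $0<v\leq(1-\delta)s$,
\begin{equation}\label{res}
\begin{split}
\ln\det(I-\gamma K_s)={}&-\frac{s^2}{2}(1-a^2)+vsV+\ln\theta_3(sV|\tau)+A(v)\\
&+\int_s^\infty M\big(tV(vt^{-1}),vt^{-1}\big)\frac{\d t}{t}+J(s,v),
\end{split}
\end{equation}
where $A(v)=2\ln b(v)-\frac{v^2}{\pi^2}\big(3+2\ln\frac\pi v\big)$, the integral is at most $C_0$ in absolute value, and
\begin{equation*}
|J(s,v)|\leq C_0\,s^{-1}\ln s.
\end{equation*}
Moreover, the integral differs by at most $C_0s^{-1}$ from
\begin{equation}\label{A0}
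A_0(\kappa)=\frac16\ln\frac{2\pi\kappa^2}{a(1-a^2)^2\Kh^3},
\end{equation}
where $\Kh$ is the complete elliptic integral of the first kind with modulus $\sqrt{1-a^2}$.
\end{theo}

\begin{rem}
By \cite[Proposition 1.3]{II}, the function $M$ in \eqref{res} can be replaced by its mean over $x$, and the remark which follows that proposition conjectures that the mean vanishes. We find that it equals $\kappa A_0'(\kappa)$. This is not identically zero, since
\begin{equation*}
A_0(\kappa)=-\tfrac1{12}\ln\big((1-\kappa)|\ln(1-\kappa)|^5\big)+\tfrac16\ln(8\pi)+o(1),\qquad\kappa\uparrow1.
\end{equation*}
When $|\ln(1-\kappa)|\sim\ln s$, the last expression agrees with the one reported in the review \cite{Rev} for a region close to the diagonal $v=s$. That region is not considered here.
\end{rem}

The proof in \cite{I} is a steepest descent analysis of a matrix Riemann-Hilbert problem, with a genus one outer parametrix and four local ones on shrinking disks. It relies on a second Riemann-Hilbert analysis \cite{II} for $v<s^{1/3}$, and on \cite{BW,BB} for the constant of integration. We know of no other proof of \eqref{res}. The later papers \cite{BIP} (fixed $\gamma$) and \cite{Az} (negative $\gamma$) also work with Riemann-Hilbert problems.\smallskip

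We use instead the product $\prod_n(1-\gamma\lambda_n)$ over the eigenvalues of $K_s$, together with the commuting differential operator of Slepian and Pollak \cite{SP}. This starting point goes back to Gaudin \cite{G}. It was used non-rigorously at $\gamma=1$ by des Cloizeaux and Mehta \cite{dCM}, and it gives the second theorem of \cite{I}, which concerns $v\geq s-\OO(\ln s)$. Our quantization rule for the $\lambda_n$ (Remark \ref{quant}) is a uniform, second order version of a formula which Slepian \cite{Sl} obtained formally. For other WKB studies of the spheroidal equation see \cite{BK,Me}.

A direct WKB derivation of such a rule has to follow a turning point as it merges with a singular point. We avoid this by means of two entire functions $\Delta$ and $H$ of the spectral parameter. The first gives the values of the $\lambda_n$, the argument of the second counts them, and $|H|^2=1+\Delta$ on the real line. Thus $\arg H$ is a harmonic conjugate, and only $\Delta$ has to be estimated. The function $\Delta$ belongs to the spheroidal equation on the imaginary axis, which Ramis, Richard-Jung and Thomann \cite{RRT} studied in connection with \cite{CM}. The idea of extracting quantization rules from identities between Wronskians is familiar from the work of Sibuya and Voros \cite{Si,Vo}, and our use of $\arg H$ is that of Hermite-Biehler theory \cite[Chapter VII]{L}.\smallskip

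The paper is arranged as follows. Section \ref{sec2} contains the exact relations. In Section \ref{sec3} we estimate $\Delta$ and deduce the asymptotics of $\arg H$. The sum over the eigenvalues is evaluated in Section \ref{sec4}, which yields \eqref{res} with $A_0(\kappa)$ in place of the integral. Section \ref{sec5} serves only to match $A_0$ with the expression \eqref{M} of \cite{I}. The classical formulae that we need are listed in Appendix \ref{app}.

\section{Spectral analysis - exact relations}\label{sec2}

In this section $s>0$ is fixed. Consider the equation
\begin{equation}\label{ode}
\big((1-x^2)f'\big)'+(\chi-s^2x^2)f=0,\qquad\chi\in\mathbb C.
\end{equation}
For any two solutions, $[f_1,f_2]=(1-x^2)(f_1f_2'-f_1'f_2)$ is constant. We take the following facts from \cite{SP}. Equation \eqref{ode} has a nonzero solution bounded on $(-1,1)$ precisely for a sequence of values $0<\chi_0<\chi_1<\cdots$. These solutions $\psi_n$ are entire, each is even or odd, they form an orthogonal basis of $L^2(-1,1)$, and
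\begin{equation}\label{fourier}
\int_{-1}^1e^{isxt}\psi_n(t)\,\d t=\mu_n\psi_n(x),\qquad K_s\psi_n=\lambda_n\psi_n,\qquad\lambda_n=\frac{s}{2\pi}|\mu_n|^2>0.
\end{equation}
Comparison with Legendre's equation by the min-max principle gives $\chi_n\geq n(n+1)$.

\subsection{Two solutions}
Both exponents of \eqref{ode} at $x=1$ vanish. Let $u$ be the solution which is analytic there, with $u(1)=1$. It satisfies
\begin{equation*}
u(x)=1-\int_x^1\frac{\d t}{1-t^2}\int_t^1(\chi-s^2y^2)u(y)\,\d y,
\end{equation*}
and on $[0,1]$ the $n$-th term of the Neumann series is bounded by $(|\chi|+s^2)^n(1-x)^n/n!^2$. So $u(0)$ and $u'(0)$ are entire functions of $\chi$ of order at most $\frac12$.

The second solution is fixed on the imaginary axis. The substitution $f(-iy)=(1+y^2)^{-1/2}g(y)$ turns \eqref{ode} into
\begin{equation}\label{geq}
g''=(s^2+U)g,\qquad U=(\chi-s^2)\rho+\rho^2,\qquad\rho(y)=\frac1{1+y^2}.
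\end{equation}
We take $g=e^{-sy}\phi$, where
\begin{equation*}
\phi(y)=1+\int_y^\infty\frac{1-e^{-2s(t-y)}}{2s}\,U(t)\phi(t)\,\d t,\qquad y\geq0.
\end{equation*}
The kernel is bounded by $C(1+|\chi|)(t-y)^{1/2}(1+t)^{-2}$. By induction and Euler's beta integral, the $n$-th term of the Neumann series is at most $C^n(1+|\chi|)^nn!^{-3/2}(1+y)^{-n/2}$, with a larger $C$. So $g(0)$ and $g'(0)$ are entire of order at most $\frac23$, and the integral equation shows that
\begin{equation}\label{ginf}
e^{sy}g=1+\OO(y^{-1}),\qquad(e^{sy}g)'=\OO(y^{-2}),\qquad y\to\infty.
\end{equation}
The corresponding solution $f$ of \eqref{ode} is analytic in the plane cut along $(-\infty,-1]\cup[1,\infty)$. By the standard theory of an irregular singular point of rank one \cite[\S2.7(ii)]{NIST}, its behavior on the negative imaginary axis persists in the lower half-plane, up to the boundary:
\begin{equation}\label{finf}
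f(x)\sim\frac{e^{-isx}}{ix},\qquad f'(x)\sim-isf(x),\qquad x\to\infty,\quad\Im x\leq0.
\end{equation}

\subsection{The Wronskian identity}
Define the entire functions
\begin{equation}\label{DH}
\Delta(\chi)=-\frac{g(0)g'(0)}{s},\qquad H(\chi)=\sqrt{\frac\pi{2s}}\,[u,f]=\sqrt{\frac\pi{2s}}\,\big(iu(0)g'(0)-u'(0)g(0)\big).
\end{equation}
If $\chi>0$, then $s^2+U>0$, so $gg'$ increases strictly to $0$. In this case $g>0>g'$ on $[0,\infty)$, and we may put
\begin{equation*}
w=-\tfrac12\ln\Delta,\qquad w_n=w(\chi_n).
\end{equation*}

\begin{prop}\label{exact}
\textnormal{(a)} $|H(\chi)|^2=1+\Delta(\chi)$ for real $\chi$.

\textnormal{(b)} All zeros of $H$ lie in $\Im\chi<0$.

\textnormal{(c)} For $\chi>0$, the number $H^2(\chi)$ is real if and only if $\chi$ is one of the $\chi_n$.

\textnormal{(d)} $\lambda_n=(1+e^{-2w_n})^{-1}$.
\end{prop}
\begin{proof}
(a) Let $\tilde f(x)=f(-x)$. Evaluation at $x=0$ gives $[f,\tilde f]=2is\Delta$ and, for real $\chi$, $[u,\tilde f]=\overline{[u,f]}$. Denote by the subscripts $\pm$ the boundary values on $(1,\infty)$ from above and below. The function $f+\frac12[u,f]\,u\ln(1-x)$ is analytic at $x=1$, so $f_+=f_-+\pi i[u,f]u$. Also $[f_-,\tilde f_+]=-2is$ by \eqref{finf}. Therefore
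\begin{equation*}
2is\Delta=[f_+,\tilde f_+]=-2is+\pi i\,\big|[u,f]\big|^2.
\end{equation*}

(b) If $H(\chi)=0$, then $f$ is analytic at $x=1$, and \eqref{ode}, \eqref{finf} give
\begin{equation*}
\Im\chi\int_1^\infty|f|^2\,\d x=\Im\big((x^2-1)f'\bar f\,\big)\Big|_1^\infty=-s.
\end{equation*}

(c) Since $g(0)g'(0)\neq0$, the number $H^2$ is real exactly when $u(0)u'(0)=0$. This means that $u$ is even or odd, which happens exactly when $u$ is a multiple of some $\psi_n$.

(d) At $\chi=\chi_n$, formula \eqref{fourier} gives $\mu_nu(-iy)=\int_{-1}^1e^{syt}u(t)\,\d t\sim e^{sy}/(sy)$ as $y\to+\infty$, and the $y$-derivative is asymptotic to $e^{sy}/y$. With \eqref{finf} we get $|[u,f]|=2/|\mu_n|$, that is, $|H(\chi_n)|^2=1/\lambda_n$. Now apply (a).
\end{proof}

The function $H$ is nonconstant and of order at most $\frac23$. Hadamard's theorem gives $H(\chi)=H(0)\prod_j(1-\chi/\zeta_j)$ with $\Im\zeta_j<0$. Hence
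\begin{equation}\label{HB}
|H(\chi)|\geq|H(\Re\chi)|,\qquad\Im\chi\geq0,
\end{equation}
and $\arg H$ decreases strictly along the real axis. In the closed upper half-plane let
\begin{equation*}
N=\frac{2i}\pi\ln H+\textnormal{real constant}.
\end{equation*}
By (c), the constant can be chosen so that $\Re N(\chi_n)=n+\frac12$ for every $n$. We then have
\begin{equation}\label{count}
\Im N=\frac1\pi\ln(1+\Delta)\quad(\chi\in\mathbb R),\qquad\#\{n:\chi_n\leq\chi\}=\big\lfloor\Re N(\chi)+\tfrac12\big\rfloor\quad(\chi>0).
\end{equation}

\section{Spectral analysis for large $s$ - the counting function}\label{sec3}

From now on $s$ is large, and constants depend only on $\delta$ unless we say otherwise. We regard $\Delta$, $w$ and $N$ as functions of the variable $z$ given by $\chi=s^2z-\frac12$. In \eqref{geq} we then have
\begin{equation*}
s^2+U=s^2Q+\rho^2-\tfrac12\rho,\qquad Q=1-(1-z)\rho=\frac{y^2+z}{y^2+1}.
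\end{equation*}
Let $K,E$ and $\Kh,\Eh$ be the complete elliptic integrals with parameters (squared moduli) $z$ and $1-z$, respectively. Put
\begin{equation*}
\alpha(z)=\int_0^\infty\big(1-\sqrt Q\,\big)\d y=\Eh-z\Kh,\qquad\nu(z)=\frac2\pi\big(E-(1-z)K\big).
\end{equation*}
These functions are analytic off $(-\infty,0]$ and $[1,\infty)$, respectively. By \eqref{ell} they are characterized by
\begin{equation}\label{an}
\alpha'=-\tfrac12\Kh,\quad\alpha(1)=0,\qquad\nu'=\tfrac1\pi K,\quad\nu(0)=0,\qquad\textnormal{and}\quad\alpha\nu'-\alpha'\nu=\tfrac12.
\end{equation}
In particular $\alpha$ decreases from $1$ to $-\infty$ on $[0,\infty)$, $\alpha'(1)=-\frac\pi4$ and $\nu(1)=\frac2\pi$. At $z=a^2$, the definitions \eqref{aV}, \eqref{ctau} read
\begin{equation}\label{dict}
\kappa=\alpha,\qquad V=-\nu,\qquad c=\frac i{2\Kh},\qquad\tau=\frac{2iK}{\Kh}.
\end{equation}
The second order terms will be
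\begin{equation*}
\alpha_1=\tfrac16\alpha'-r\alpha,\qquad\nu_1=\tfrac16\nu'-r\nu,\qquad r(z)=\frac{1-5z}{24z(1-z)}=\frac1{24}\frac{\d}{\d z}\ln\big(z(1-z)^4\big).
\end{equation*}
Note that $\alpha_1$ is analytic at $z=1$ and vanishes there, which is the reason for the shift $-\frac12$ in $\chi$. Finally, fix $z_0\in(0,\frac12)$ with $\alpha(2z_0)>1-\frac\delta2$.

\subsection{Estimates for $\Delta$}

\begin{prop}\label{wkb}
The function $w$ is strictly decreasing for $\chi>0$. Uniformly for $z\geq z_0$,
\begin{equation}\label{wexp}
w=s\alpha+s^{-1}\alpha_1+\OO(s^{-2}),\qquad\frac{\d w}{\d z}=\OO(s),\qquad\alpha_1=\OO\big(\min\{1,|\alpha|\}\big).
\end{equation}
\end{prop}
\begin{proof}
For $\chi>0$ the function $p=-g'/g$ is positive and solves $p^2-p'=s^2+U$. By \eqref{ginf} and \eqref{DH},
\begin{equation}\label{wp}
w=\int_0^\infty(s-p)\,\d y-\frac12\ln\frac{p(0)}s.
\end{equation}
If $\tilde p$ is positive and bounded and $\tilde p^2-\tilde p'=s^2+U+\varepsilon$, then $\tilde p-p$ solves a linear equation, which gives
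\begin{equation}\label{comp}
\tilde p(y)-p(y)=\int_y^\infty\varepsilon(t)\exp\Big[-\int_y^t(p+\tilde p)\Big]\d t.
\end{equation}
For $z\geq z_0$ choose
\begin{equation*}
\tilde p=s\sqrt Q+p_0+\frac{p_1}s,\qquad p_0=\frac{Q'}{4Q}=\frac y{2(y^2+z)}-\frac y{2(y^2+1)},\qquad p_1=\frac{\rho^2-\frac12\rho+p_0'-p_0^2}{2\sqrt Q}.
\end{equation*}
Uniformly in $z$ we have $Q\geq z_0$ and $p_0^{(j)}=\OO((1+y)^{-1-j})$ for $j\leq2$, so $p_1$ and $p_1'$ are $\OO(\rho)$. Thus $\tilde p\geq\frac12s\sqrt{z_0}$ and $\varepsilon=s^{-1}(2p_0p_1-p_1')+s^{-2}p_1^2=\OO(\rho/s)$. Now \eqref{comp} gives $p=\tilde p+\OO(\rho/s^2)$. We insert this into \eqref{wp}. Since $p_0(0)=0$ and $\int_0^\infty p_0\,\d y=-\frac14\ln z$, the terms of order one cancel:
\begin{equation*}
w=s\alpha-\frac1s\int_0^\infty p_1\,\d y+\OO(s^{-2}).
\end{equation*}
An integration by parts replaces $p_0'-p_0^2$ in this integral by $p_0^2=\frac14(1-z)^2\rho^3(1-\rho)Q^{-2}$. Substitute $y=\cot t$, so that $\rho=\sin^2t$, and integrate this term by parts once more. Using $\rho=\frac{1-Q}{1-z}$ and \eqref{KE}, we find
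\begin{align*}
2\int_0^\infty p_1\,\d y&=\int_0^{\pi/2}\frac{\rho-\frac12}{Q^{1/2}}\,\d t+\frac{1-z}{12}\int_0^{\pi/2}\frac{4\rho^2-3\rho}{Q^{3/2}}\,\d t\\
&=\Big(\frac{\Kh}2-\frac\alpha{1-z}\Big)+\Big(\frac{(1+7z)\alpha}{12z(1-z)}-\frac{\Kh}3\Big)=-2\alpha_1.
\end{align*}
This proves the first estimate in \eqref{wexp}. It also shows that $\alpha_1$ is bounded, and the third estimate follows because $\alpha_1(1)=0$.

Finally, apply \eqref{comp} with $\tilde p$ equal to the exact solution at a point $\tilde z>z$. Then $\varepsilon=s^2(\tilde z-z)\rho$, so $\tilde p>p$, and $w$ decreases by \eqref{wp}. If $z\geq z_0$, then $p\geq\frac14s\sqrt{z_0}$, so $\tilde p-p=\OO(s(\tilde z-z)\rho)$. This gives the second estimate.
\end{proof}

For the remaining real $z$ an upper bound is enough. We obtain it by Sonin's monotonicity argument, cf. \cite[\S7.31]{Sz}.

\begin{prop}\label{small}
For $z\leq\frac12$ we have $|\Delta|\leq2e^{-s/4}$.
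\end{prop}
\begin{proof}
Put $R=\sqrt{2(1-z)}\geq1$ and $G=y+\frac{R^2}{8(y+R)}$, and now write $g=e^{-sG}\phi$. Then
\begin{equation*}
\phi''-2sG'\phi'+m\phi=0,\qquad m=s^2\big(G'^2-1+\tfrac12R^2\rho\big)-sG''+\tfrac12\rho-\rho^2.
\end{equation*}
We have $\frac78\leq G'\leq1$, $1-G'^2\leq\frac14R^2\rho$ and $|G''|+|G'''|\leq R^2\rho$. So for large $s$,
\begin{equation*}
\tfrac15s^2R^2\rho\leq m\leq s^2R^2\rho,\qquad|m'|\leq Cm,\qquad
\Big(\phi^2+\frac{\phi'^2}m\Big)'=\frac{\phi'^2}m\Big(4sG'-\frac{m'}m\Big)\geq0.
\end{equation*}
By \eqref{ginf}, $\phi^2+\phi'^2/m\to1$ as $y\to\infty$. Hence $|\phi(0)|\leq1$ and $|\phi'(0)|\leq sR$, which gives $|\Delta|\leq2Re^{-sR/4}\leq2e^{-s/4}$.
\end{proof}

\subsection{The model function}
Let $z(\kappa)$, $\kappa<1$, be the inverse function of $\alpha$, and extend $V$ to $\kappa\leq0$ by $V(\kappa)=-\Re\nu(z(\kappa)+i0)$. By \eqref{an} and \eqref{log},
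\begin{equation}\label{nulog}
\nu(z)-\frac2{\pi^2}\alpha(z)\ln(1-z)\quad\textnormal{is analytic and real on }(0,\infty).
\end{equation}
It follows that
\begin{equation}\label{Vh}
-V(\kappa)=\frac2\pi+\frac{2\kappa}{\pi^2}\Big(\ln\frac{|\kappa|}{4\pi}-1\Big)+h(\kappa),\qquad V-\kappa V'=\frac12z'(\kappa)=-\frac1{\Kh},
\end{equation}
where $h$ is real analytic on $(-\infty,1)$. The second relation is the Wronskian in \eqref{an}. For $0<\kappa<1$ the nome is
\begin{equation}\label{q}
q=e^{i\pi\tau}=e^{-\pi^2V'(\kappa)}=\Big(\frac\kappa{4\pi}\Big)^2e^{\pi^2h'(\kappa)}.
\end{equation}
Since $q\sim(\frac{1-z}{16})^2$ as $z\uparrow1$ by \eqref{log}, we have $h(0)=h'(0)=0$. We set $q=0$ at $\kappa=0$. The function
\begin{equation}\label{h1}
h_1(\kappa)=\frac12r(z)z'(\kappa)-\frac1{12\kappa}=\frac1{48}\frac{\d}{\d\kappa}\ln\frac{z(1-z)^4}{\kappa^4}
\end{equation}
is also real analytic on $(-\infty,1)$.

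We further need the remainder in Stirling's formula,
\begin{equation}\label{Phi}
\Phi(\zeta)=\ln\frac{\Gamma(\frac12+\zeta)}{\sqrt{2\pi}}-\zeta\ln\zeta+\zeta=-\frac1{24\zeta}+\OO(\zeta^{-3}),\qquad\zeta\to\infty,\quad|\arg\zeta|\leq\tfrac{3\pi}4.
\end{equation}
For real $w$ the reflection formula gives $2\Re\Phi(\frac{iw}\pi)=-\ln(1+e^{-2|w|})$. Put
\begin{equation*}
\vartheta(w)=\frac2\pi\arg\Gamma\Big(\frac12+\frac{iw}\pi\Big),\qquad\varphi(w)=\frac2\pi\Im\Phi\Big(\frac{iw}\pi\Big)=\vartheta(w)-\frac{2w}{\pi^2}\Big(\ln\frac{|w|}\pi-1\Big).
\end{equation*}
The functions $\vartheta''$ and $w\varphi'(w)$ are bounded on $\mathbb R$. Our approximation to $\Re N$ is
\begin{align}
P(w)&=\frac{2s}\pi-\frac{2w}{\pi^2}\ln(4s)+\vartheta(w)+sh\Big(\frac ws\Big)+\frac1sh_1\Big(\frac ws\Big)\label{P1}\\
&=-sV\Big(\frac ws\Big)+\varphi(w)+\frac1sh_1\Big(\frac ws\Big).\label{P2}
\end{align}
By \eqref{P1}, $P'=\OO(\ln s)$ and $P''=\OO(1)$ as long as $\frac ws$ stays in a compact subset of $(-\infty,1)$.

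\begin{prop}\label{phase}
There is a real number $\sigma_s$ such that
\begin{equation*}
\Re N=P(w)+\sigma_s+\OO(s^{-2}\ln s),
\end{equation*}
uniformly over all $\chi>0$ at which $-s\leq w\leq(1-\frac\delta2)s$.
\end{prop}
\begin{proof}
For $\Im z\geq0$ define
\begin{equation*}
N_0=s\nu+\frac1s\Big(\nu_1-\frac1{12\alpha}\Big)-\frac{2i}\pi\Phi\Big(\frac{is\alpha}\pi\Big).
\end{equation*}
The integral for $\alpha$ shows that $\Im\alpha<0$ on this closed half-plane, except on $[0,\infty)$. So $N_0$ is analytic for $\Im z>0$. It is continuous up to the real axis. Indeed, at $z=0$ the pole of $r$ is cancelled by the zero of $\nu$. At $z=1$, by \eqref{nulog}, the function $\nu_1-\frac2{\pi^2}\alpha_1\ln(1-z)$ is meromorphic with the same principal part $\frac1{3\pi(1-z)}$ as $\frac1{12\alpha}$. At infinity, $|\alpha|$ and $|\nu|$ are of exact order $|z|^{1/2}\ln|z|$ by \eqref{Kinf}.

We claim that $D=N-N_0$ satisfies
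\begin{equation}\label{ImD}
\Im D=\OO(s^{-2})\quad\textnormal{uniformly on }\mathbb R.
\end{equation}
For $z\leq z_0$ the functions $\nu,\nu_1$ are real and $|\alpha|$ is bounded below, so $\Im N_0=\OO(s^{-3})$ by \eqref{Phi}. There $\Im N$ is exponentially small by \eqref{count} and Proposition \ref{small}. For $z\geq z_0$ put $\tilde w=s\alpha+\alpha_1/s$, so that $\tilde w=s\alpha(1+\OO(s^{-2}))$. By \eqref{nulog}, $\Im\nu=-\frac2\pi\alpha$ and $\Im\nu_1=-\frac2\pi\alpha_1$ for $z>1$. Hence
\begin{equation*}
\pi\Im N_0=2\max\{-\tilde w,0\}+\ln\big(1+e^{-2s|\alpha|}\big)=\ln\big(1+e^{-2\tilde w}\big)+\OO(s^{-2}),
\end{equation*}
while $\pi\Im N=\ln(1+e^{-2w})$. So \eqref{ImD} follows from \eqref{wexp}. The same formulae show that $\Im D$ has Lipschitz constant $\OO(s)$ on compact subsets of $[z_0,\infty)$.

By \eqref{HB} and Propositions \ref{exact}(a) and \ref{small}, $|H|\geq\frac12$ in the upper half-plane. As $H$ has order at most $\frac23$, we get $\Im D=\OO(|z|^{3/4})$ at infinity for each fixed $s$. Therefore $\Im D$ is the Poisson integral of its boundary values: the difference extends by odd reflection to a harmonic function of sublinear growth, and so vanishes. Consequently, with a real constant $\sigma_s$,
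\begin{equation*}
D(z)=\sigma_s+\frac1\pi\int_{\mathbb R}\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\Im D(t)\,\d t,\qquad\Im z>0.
\end{equation*}
By Proposition \ref{wkb}, the points named in the statement lie in a fixed interval $[2z_0,z_1]$. At such a point $\Re D-\sigma_s$ is the principal value of the last integral. The range $|t-z|>s^{-3}$ contributes $\OO(s^{-2}\ln s)$ by \eqref{ImD}, and the rest contributes $\OO(s^{-2})$ by the Lipschitz bound.

It remains to compare $\Re N_0$ with $P(w)$, and by continuity we may assume $z\neq1$. From \eqref{Vh} and \eqref{h1} we get $\Re\nu_1-\frac1{12\alpha}=h_1(\alpha)-\alpha_1V'(\alpha)$. Also $\alpha_1\varphi'(s\alpha)=\OO(s^{-1})$. So \eqref{P2}, \eqref{wexp} and Taylor's formula give
\begin{equation*}
\Re N_0=P(s\alpha)-\frac{\alpha_1}sV'(\alpha)=P(s\alpha)+\frac{\alpha_1}sP'(s\alpha)+\OO(s^{-2})=P(w)+\OO(s^{-2}\ln s).\qedhere
\end{equation*}
\end{proof}

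\section{Proof of Theorem \ref{main} - summation over the eigenvalues}\label{sec4}

Let $0\leq v\leq(1-\delta)s$ and $\kappa=\frac vs$. By Proposition \ref{exact}(d), $1-\gamma\lambda_n=(1+e^{2(w_n-v)})/(1+e^{2w_n})$. With $\mathfrak n(w)=\#\{n:w_n\geq w\}$ and the probability density $\omega(t)=\frac12\cosh^{-2}t$, we therefore have
\begin{equation}\label{F}
F(v)\equiv-\frac12\frac\partial{\partial v}\ln\det(I-\gamma K_s)=\sum_{n=0}^\infty\frac1{1+e^{2(v-w_n)}}=\int_{\mathbb R}\mathfrak n(w)\,\omega(w-v)\,\d w.
\end{equation}
Note that $F(0)=\operatorname{tr}K_s=\frac{2s}\pi$.

\subsection{Computation of the logarithmic $v$-derivative}
Let $T=\pi\lceil\ln^2s\rceil$, and let $\mathcal R$ be the rectangle $|\Re w-v|\leq T$, $0\leq\Im w\leq T$. Put
\begin{equation}\label{X}
X(w)=e^{-2\pi i(P(w)+\sigma_s)}=\bigg(\frac{\Gamma(\frac12-\frac{iw}\pi)}{\Gamma(\frac12+\frac{iw}\pi)}\bigg)^2e^{-2\pi i(P(w)-\vartheta(w)+\sigma_s)}.
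\end{equation}
By \eqref{P1}, the right hand side is analytic in a neighborhood of $\mathcal R$.

\begin{prop}\label{Xb}
On $\mathcal R$ we have $|X(w)|\leq q_*^{2\Im w/\pi}$, where $q_*=(\sqrt q+CT/s)^2$ is bounded away from $1$. In particular, $P'\leq\pi^{-2}\ln q_*<0$ on $[v-T,v+T]$.
\end{prop}
\begin{proof}
Write $\zeta=-\frac{iw}\pi=\eta-i\xi$ and $m=\frac{2T}\pi$, so that $0\leq\eta\leq\frac m2$. We have $|j+\frac12-\zeta|\leq|j+\frac12+\zeta|$ for $j\geq0$. Also $\psi=\Gamma'/\Gamma$ satisfies $\Re\psi(x)\leq\ln(|x|+C)$ for $\Re x\geq1$. Hence
\begin{equation*}
\bigg|\frac{\Gamma(\frac12+\zeta)}{\Gamma(\frac12-\zeta)}\bigg|\leq\bigg|\frac{\Gamma(m+\frac12+\zeta)}{\Gamma(m+\frac12-\zeta)}\bigg|=\exp\int_{-\eta}^\eta\Re\psi\big(m+\tfrac12+t-i\xi\big)\,\d t\leq\Big(\frac{v+CT}\pi\Big)^{2\eta}.
\end{equation*}
The function $P-\vartheta$ is real on the real axis, and on $\mathcal R$ its derivative is $-\frac2{\pi^2}\ln(4s)+h'(\kappa)+\OO(T/s)$. Thus
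\begin{equation*}
|X(w)|\leq\bigg[\Big(\frac{v+CT}{4\pi s}\Big)^2e^{\pi^2h'(\kappa)+CT/s}\bigg]^{2\eta},
\end{equation*}
and the bound follows from \eqref{q}. Here $q$ is continuous and less than $1$ on $[0,1-\delta]$. Letting $\Im w\downarrow0$ gives the bound on $P'$.
\end{proof}

We introduce the two functions
\begin{equation*}
\Pi(v)=\sum_{0\leq j<T/\pi}\ln\big|1+X\big(v+i\pi(j+\tfrac12)\big)\big|^2,\qquad B(\kappa)=-2\int_0^\kappa\Big(\frac{\pi^2}{24}h''(t)+h_1(t)\Big)\d t.
\end{equation*}
By \eqref{X}, $X$ has double zeros at the points $i\pi(j+\frac12)$, so $\Pi(0)=\Pi'(0)=0$. By \eqref{q}, \eqref{h1} and \eqref{eta},
\begin{equation}\label{B}
B(\kappa)=\frac1{24}\ln\frac{(\kappa/\pi)^8}{q^2z(1-z)^4}=A_0(\kappa)+\sum_{j=1}^\infty\ln(1-q^{2j}),\qquad z=a^2.
\end{equation}
Inserting $\Kh=\frac\pi2(1+\frac{1-z}4+\cdots)$ and $\kappa=\frac\pi4(1-z)(1+\frac{1-z}8+\cdots)$ into \eqref{A0} gives $A_0(\kappa)=\OO(\kappa^2)$. Hence $B'(0)=0$.

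\begin{prop}\label{der}
We have $\sigma_s=\OO(s^{-2}\ln s)$ and, uniformly for $0\leq v\leq(1-\delta)s$,
\begin{equation}\label{Fexp}
F(v)=\frac{2s}\pi-\frac{2v}{\pi^2}\ln(4s)-\frac{b'(v)}{b(v)}+sh(\kappa)-\frac{B'(\kappa)}{2s}-\frac12\Pi'(v)+\OO(s^{-2}\ln s).
\end{equation}
\end{prop}
\begin{proof}
For $z\geq1$ we have $Q\leq z$, so $\alpha=(1-z)\int_0^\infty\rho\,(1+\sqrt Q)^{-1}\d y\leq\frac\pi2(1-\sqrt z)$. Together with $\chi_n\geq n^2$ and \eqref{wexp}, this gives $w_n\leq\frac\pi2(s-n)+C$ for $n\geq s$. Thus $\mathfrak n(w)=\OO(s+|w|)$, and the range $|w-v|>T$ contributes $\OO(s^{-2})$ to \eqref{F}.

On the remaining range, \eqref{count} and Proposition \ref{phase} show that $\mathfrak n(w)$ differs from $\lfloor P(w)+\sigma_s+\frac12\rfloor$ by at most $1$, and only where $P+\sigma_s+\frac12$ is within $\OO(s^{-2}\ln s)$ of an integer. Since $|P'|$ is bounded below and $P''$ is bounded, we have $1+\max|P'|\leq C\min|P'|$ on every unit interval. The exceptional set therefore meets such an interval in a set of measure $\OO(s^{-2}\ln s)$. Now $\lfloor x+\frac12\rfloor=x+\frac1\pi\Im\ln(1+e^{-2\pi ix})$ for $x\notin\mathbb Z+\frac12$, so
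\begin{equation}\label{split}
F(v)=\int_{v-T}^{v+T}\Big(P(w)+\sigma_s+\frac1\pi\Im\ln\big(1+X(w)\big)\Big)\omega(w-v)\,\d w+\OO(s^{-2}\ln s).
\end{equation}

The density $\omega$ is even with variance $\frac{\pi^2}{12}$, and $\omega*\vartheta=-b'/b$ by \eqref{conv}. Expanding $h$ and $h_1$ in \eqref{P1} about $\kappa$, we see that $P$ contributes the first five terms of \eqref{Fexp}, with error $\OO(s^{-2})$.

To the logarithm we apply the residue theorem in $\mathcal R$. By Proposition \ref{Xb}, $\ln(1+X)$ is analytic there above the real axis, and on the real axis it has finitely many logarithmic singularities. The vertical sides contribute $\OO(s^{-2})$ because $\omega=\OO(e^{-2T})$ on them. So does the top side, because $\omega$ has period $i\pi$ and $|X|\leq q_*^{2T/\pi}$ there. At each of its poles $t_j=i\pi(j+\frac12)$, the function $\omega$ has principal part $-\frac12(t-t_j)^{-2}$. The residues thus give
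\begin{equation*}
-\Re\sum_{0\leq j<T/\pi}\frac{\d}{\d v}\ln\big(1+X(v+t_j)\big)=-\frac12\Pi'(v).
\end{equation*}

This proves \eqref{Fexp} with the additional term $\sigma_s\tanh T$ on the right. At $v=0$ it reads $\frac{2s}\pi=\frac{2s}\pi+\sigma_s\tanh T+\OO(s^{-2}\ln s)$, which is the bound for $\sigma_s$.
\end{proof}

\begin{rem}\label{quant}
Propositions \ref{phase} and \ref{der} contain the quantization rule mentioned in Section \ref{sec1}. Namely, $\lambda_n=(1+e^{-2w_n})^{-1}$ with $P(w_n)=n+\frac12+\OO(s^{-2}\ln s)$, uniformly for $-s\leq w_n\leq(1-\delta)s$.
\end{rem}

\subsection{Integration with respect to $v$}
The determinant equals $1$ at $v=0$, and the interval $[0,v]$ is shorter than $s$. Integration of \eqref{Fexp} gives
\begin{equation*}
\ln\det(I-\gamma K_s)=-\frac{4vs}\pi+\frac{2v^2}{\pi^2}\ln(4s)+2\ln b(v)-2s^2\!\int_0^\kappa\!h(t)\,\d t+B(\kappa)+\Pi(v)+\OO\Big(\frac{\ln s}s\Big).
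\end{equation*}
By the two relations \eqref{Vh}, the first four terms add up to
\begin{equation*}
A(v)+2s^2\int_0^\kappa V(t)\,\d t=A(v)-\frac{s^2}2(1-a^2)+vsV.
\end{equation*}
Next we claim that
\begin{equation}\label{Pi}
\Pi(v)=\sum_{j=0}^\infty\ln\big|1+q^{2j+1}e^{2\pi isV}\big|^2+\OO(s^{-1}).
\end{equation}
If $v\leq\sqrt s$, then $q$ and $q_*$ are $\OO(s^{-1})$, and so are both sums. Let $v>\sqrt s$ and $y=\pi(j+\frac12)\leq T$. We continue \eqref{P2} analytically, using $\varphi(w)=\frac1{\pi i}\big(\Phi(\frac{iw}\pi)-\Phi(-\frac{iw}\pi)\big)=\OO(v^{-1})$ and $V''=\OO(\kappa^{-1})$. This gives
\begin{equation*}
P(v+iy)+\sigma_s=-sV-iyV'+\OO(y^2/v),\qquad X(v+iy)=q^{2j+1}e^{2\pi isV}\big(1+\OO(y^2/v)\big).
\end{equation*}
The errors add up to $\OO(q/v)=\OO(\kappa^2/v)=\OO(s^{-1})$, and the terms of the series with $j\geq T/\pi$ are negligible. This proves \eqref{Pi}.

By \eqref{B}, \eqref{Pi} and the triple product \eqref{triple}, $B+\Pi=A_0+\ln\theta_3(sV|\tau)+\OO(s^{-1})$. We have shown that, uniformly for $0<v\leq(1-\delta)s$,
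\begin{equation}\label{closed}
\ln\det(I-\gamma K_s)=-\frac{s^2}2(1-a^2)+vsV+\ln\theta_3(sV|\tau)+A(v)+A_0(\kappa)+\OO(s^{-1}\ln s).
\end{equation}

\section{Evaluation of the integral term}\label{sec5}

What remains is a calculation with explicit functions. We write $\langle\,\cdot\,\rangle$ for the mean over $x\in\mathbb R/\mathbb Z$.

\begin{prop}\label{mean}
The function $M$ extends smoothly to $\mathbb R/\mathbb Z\times[0,1)$, with $M(x,0)=0$. Moreover, $\langle M\rangle=\kappa A_0'(\kappa)$.
\end{prop}
\begin{proof}
Regard $d$ as an independent variable in $\Xi_0$. Then $\partial_d\ln\Xi_0=\ell_+-\ell_--2\ell(d)$ and $\partial_x\ln(\theta_3^2\Xi_0)=\ell_++\ell_-$, and the definition of $\Theta_0$ becomes
\begin{equation}\label{XT}
\Xi_0\Theta_0=6c^2\,\frac{\partial_x^2(\theta_3^2\Xi_0)}{\theta_3^2}-c^2\partial_d^2\Xi_0-2(1+a)c\,\partial_d\Xi_0-\big(12c^2\ell'(d)+4+2a\big)\Xi_0.
\end{equation}
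We pass to Jacobi's elliptic functions with modulus $k=\frac{1-a}{1+a}$ and complete integrals $\bK,\bE$. Let a dot denote the derivative in $\xi=2\bK x$, and put
\begin{equation*}
Y=k\sd^2\xi,\qquad Z=\frac{\dot\theta_3}{\theta_3},\qquad\epsilon=\frac{\bE}{\bK}-1+k,\qquad\beta=1-3k+k^2.
\end{equation*}
By \eqref{dict} and \eqref{landen}, with $z=a^2$,
\begin{equation}\label{kdict}
2\bK c=\frac i{1+k},\qquad\frac\kappa{\Kh}=\frac{2\epsilon}{(1+k)^2},\qquad z(1-z)=\frac{4k(1-k)^2}{(1+k)^4},\qquad1-5z=-\frac{4\beta}{(1+k)^2}.
\end{equation}
Formulae \eqref{add}--\eqref{zeta} give, at $d=-\frac\tau4$,
\begin{gather*}
\Xi_0=2+2(1+k)Y=\frac{2(\epsilon+\dot Z)}{k(1-k)},\qquad\Xi_2=2-2(1-k)Y,\\
c\,\partial_d\Xi_0=-4Y,\qquad c^2\partial_d^2\Xi_0=8Y,\qquad c^2\ell'(d)=\frac{\epsilon-2k}{(1+k)^2}.
\end{gather*}
In particular $\langle\Xi_0\rangle=\frac{2\epsilon}{k(1-k)}$. By \eqref{ell} we have $\frac{\d\tau}{\d\kappa}=-i\pi\big(z(1-z)\Kh^3\big)^{-1}$, so the last term of \eqref{M} equals $\frac{\langle\Xi_0\rangle}{4(1-k)}\,\ddot\theta_3/\theta_3$. Substituting all this into \eqref{XT} and \eqref{M}, and eliminating $Y$ in favor of $\Xi_0$, we obtain
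\begin{equation}\label{Mk}
96(1-k)M=16(1-k)-(12\epsilon+8\beta)\,\Xi_0-6\,\frac{\partial_\xi^2(\theta_3^2\Xi_0)}{\theta_3^2}+24\langle\Xi_0\rangle\frac{\ddot\theta_3}{\theta_3}.
\end{equation}
The modulus $k$ is analytic in $\kappa\in[0,1)$. The quantities $\bK,\bE,q$ and $\sd\xi$ are analytic in $k\in[0,1)$, and $\theta_3>0$ on $\mathbb R$. So $M$ is smooth. At $\kappa=0$ we have $k=\epsilon=0$, $\Xi_0=2$ and $\theta_3=1$, whence $M=0$.

Next, $\langle\ddot\theta_3/\theta_3\rangle=\langle Z^2\rangle$. Two integrations by parts and $\langle Z^2\dot Z\rangle=0$ give
\begin{equation*}
\big\langle\theta_3^{-2}\,\partial_\xi^2(\theta_3^2\Xi_0)\big\rangle=\big\langle\Xi_0(4Z^2-2\dot Z)\big\rangle=4\langle\Xi_0\rangle\langle Z^2\rangle-\frac{4\langle\dot Z^2\rangle}{k(1-k)}.
\end{equation*}
Hence $\langle Z^2\rangle$ drops out of the mean of \eqref{Mk}. By \eqref{zeta} and \eqref{dn4}, $\langle\dot Z^2\rangle=\frac23k(1-k)^2-\frac23\beta\epsilon-\epsilon^2$. Using \eqref{kdict}, we arrive at
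\begin{equation*}
\langle M\rangle=\frac13-\frac{\beta\epsilon}{3k(1-k)^2}-\frac{\epsilon^2}{2k(1-k)^2}=\frac13+\frac{4r\kappa}{\Kh}-\frac{\kappa^2}{2z(1-z)\Kh^2}.
\end{equation*}
On the other hand, $A_0=\frac13\ln\kappa-\frac1{12}\ln\big(z(1-z)^4\big)-\frac12\ln\Kh+\textnormal{const}$. Since $\frac{\d z}{\d\kappa}=-2/\Kh$ and $\frac{\d\Kh}{\d z}=-\frac\kappa{2z(1-z)}$, the last expression is $\kappa A_0'(\kappa)$.
\end{proof}

In particular $M=\OO(\kappa)$, so the integral in \eqref{res} converges absolutely and is bounded in terms of $\delta$. Let
\begin{equation*}
S(x,\kappa)=\Kh\int_0^x\big(M(y,\kappa)-\langle M\rangle\big)\,\d y,
\end{equation*}
a smooth function on the compact set $\mathbb R/\mathbb Z\times[0,1-\delta]$. Along the curve $(x,\kappa)=(tV(vt^{-1}),vt^{-1})$, $t\geq s$, we have $\frac{\d x}{\d t}=-1/\Kh$ by \eqref{Vh}. Therefore
\begin{equation*}
\frac Mt=-\frac{\d}{\d t}\Big(A_0+\frac St\Big)-\frac{S+\kappa\,\partial_\kappa S}{t^2}.
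\end{equation*}
Since $A_0(0)=0$, integration over $t\geq s$ shows that the integral in \eqref{res} equals $A_0(\frac vs)+\OO(s^{-1})$. Together with \eqref{closed}, this proves Theorem \ref{main}.\qed

\begin{appendix}
\section{Some identities for special functions}\label{app}

The formulae for elliptic integrals and elliptic functions below are standard, see \cite[Chapters 19, 20, 22]{NIST} and \cite[Chapters XXI, XXII]{WW}. In terms of the parameter $z$,
\begin{gather}
\int_0^{\pi/2}(1-z\sin^2t)^{p}\,\d t=E,\ \ K,\ \ \frac E{1-z}\qquad\textnormal{for}\quad p=\tfrac12,\ -\tfrac12,\ -\tfrac32,\label{KE}\\
\frac{\d}{\d z}\big(E-(1-z)K\big)=\frac K2,\qquad\frac{\d K}{\d z}=\frac{E-(1-z)K}{2z(1-z)},\qquad E\Kh+\Eh K-K\Kh=\frac\pi2.\label{ell}
\end{gather}
Furthermore,
\begin{gather}
K+\tfrac1\pi\Kh\ln(1-z)\quad\textnormal{is analytic off }(-\infty,0]\textnormal{ and equals }\ln4\textnormal{ at }z=1,\label{log}\\
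K\sim\tfrac12(-z)^{-1/2}\ln(-z),\qquad z\to\infty,\quad|\arg(-z)|\leq\pi.\label{Kinf}
\end{gather}
For $z=a^2$, Landen's transformation shows that $\tau=2iK/\Kh$ is the period ratio which belongs to the modulus $k=\frac{1-a}{1+a}$, and that the complete integrals with this modulus satisfy
\begin{equation}\label{landen}
2\bK=(1+a)\Kh,\qquad(1+a)\bE=\Eh+a\Kh.
\end{equation}
With $q=e^{i\pi\tau}$ and real $x$, Jacobi's product formulae read
\begin{gather}
\theta_3(x)=\prod_{j=0}^\infty(1-q^{2j+2})\big|1+q^{2j+1}e^{2\pi ix}\big|^2,\label{triple}\\
q^2\prod_{j=1}^\infty(1-q^{2j})^{24}=16k^4(1-k^2)^2\Big(\frac{\bK}\pi\Big)^{12}=\frac{z(1-z)^4}{16}\Big(\frac{\Kh}\pi\Big)^{12}.\label{eta}
\end{gather}
Let $\xi=2\bK x$ and $\eta=2\bK d$. For arbitrary $d$, the addition formulae for $\theta_0$ and $\theta_2$ state that
\begin{equation}\label{add}
\Xi_0=2+2k^2\sd^2\xi\,\cn^2\eta,\qquad\Xi_2=2-2(1-k^2)\frac{\sd^2\xi}{\cn^2\eta}.
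\end{equation}
At $d=-\frac\tau4$ one has $\sn\eta=-i/\sqrt k$, $\cn\eta=\sqrt{(1+k)/k}$ and $\dn\eta=\sqrt{1+k}$, so that
\begin{equation}\label{half}
k\cn^2\eta=1+k,\qquad k(\cn^2\eta)'=2i(1+k),\qquad k(\cn^2\eta)''=-4(1+k)^2.
\end{equation}
We also use $\theta_3(x)=\theta_0(x+\frac12)$ and
\begin{gather}
\partial_\xi^2\ln\theta_0(x)=\dn^2\xi-\frac{\bE}{\bK},\qquad\dn^2(\xi+\bK)=(1-k^2)(1+k^2\sd^2\xi),\label{zeta}\\
\langle\dn^2\xi\rangle=\frac{\bE}{\bK},\qquad3\langle\dn^4\xi\rangle=2(2-k^2)\frac{\bE}{\bK}-(1-k^2).\label{dn4}
\end{gather}

Finally we verify the identity
\begin{equation}\label{conv}
\int_{\mathbb R}\vartheta(v+t)\,\omega(t)\,\d t=-\frac{b'(v)}{b(v)}.
\end{equation}
For $\Re\zeta\geq0$ and $\psi=\Gamma'/\Gamma$ we have
\begin{equation}\label{psi}
\int_{\mathbb R}\psi\Big(\frac12+\zeta+\frac{it}\pi\Big)\omega(t)\,\d t=\frac{\d}{\d\zeta}\big(\zeta\psi(1+\zeta)-\zeta\big).
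\end{equation}
Indeed, both sides are $\ln\zeta+o(1)$ as $\zeta\to+\infty$, and both have the derivative $\sum_{j\geq1}2j(j+\zeta)^{-3}$. For the left side this follows from
\begin{equation*}
\psi'\Big(\frac12+\zeta\Big)=\int_0^\infty\frac{xe^{-\zeta x}\,\d x}{2\sinh\frac x2},\qquad\int_{\mathbb R}e^{-itx/\pi}\omega(t)\,\d t=\frac x{2\sinh\frac x2},\qquad\frac1{4\sinh^2\frac x2}=\sum_{j=1}^\infty je^{-jx}.
\end{equation*}
Now let $\zeta=\frac{iv}\pi$. Then $\vartheta'(v)=\frac2{\pi^2}\Re\psi(\frac12+\zeta)$, and \eqref{b} gives $\frac{\d}{\d\zeta}\ln b=\zeta\big(\psi(1+\zeta)+\psi(1-\zeta)-2\big)$. So the real part of \eqref{psi} says that the two sides of \eqref{conv} have the same derivative. Both vanish at $v=0$.
\end{appendix}

\begin{thebibliography}{99}

\bibitem{Az} A. Azimifard, Uniform sine-kernel determinant asymptotics, tail-side quantiles, and prolate eigenvalue bounds, arXiv:2608.15808.

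\bibitem{BW} E. Basor, H. Widom, Toeplitz and Wiener-Hopf determinants with piecewise continuous symbols, \emph{J. Funct. Anal.} \textbf{50} (1983), 387--413.

\bibitem{BK} A. Bonami, A. Karoui, Spectral decay of time and frequency limiting operator, \emph{Appl. Comput. Harmon. Anal.} \textbf{42} (2017), 1--20.

\bibitem{I} T. Bothner, P. Deift, A. Its, I. Krasovsky, On the asymptotic behavior of a log gas in the bulk scaling limit in the presence of a varying external potential I, \emph{Comm. Math. Phys.} \textbf{337} (2015), 1397--1463; arXiv:1407.2910.

\bibitem{II} T. Bothner, P. Deift, A. Its, I. Krasovsky, On the asymptotic behavior of a log gas in the bulk scaling limit in the presence of a varying external potential II, arXiv:1512.02883.

\bibitem{Rev} T. Bothner, P. Deift, A. Its, I. Krasovsky, The sine process under the influence of a varying potential, \emph{J. Math. Phys.} \textbf{59} (2018), 091414; arXiv:1807.11387.

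\bibitem{BIP} T. Bothner, A. Its, A. Prokhorov, On the analysis of incomplete spectra in random matrix theory through an extension of the Jimbo-Miwa-Ueno differential, arXiv:1708.06480.

\bibitem{BB} A. Budylin, V. Buslaev, Quasiclassical asymptotics of the resolvent of an integral convolution operator with a sine kernel on a finite interval, \emph{Algebra i Analiz} \textbf{7} (1995), 79--103.

\bibitem{dCM} J. des Cloizeaux, M. L. Mehta, Asymptotic behavior of spacing distributions for the eigenvalues of random matrices, \emph{J. Math. Phys.} \textbf{14} (1973), 1648--1650.

\bibitem{CM} A. Connes, H. Moscovici, Prolate spheroidal operator and Zeta, arXiv:2112.05500.

\bibitem{Dy} F. Dyson, The Coulomb fluid and the fifth Painlev\'e transcendent, in: \emph{Chen Ning Yang: A Great Physicist of the Twentieth Century}, International Press, 1995, 131--146.

\bibitem{G} M. Gaudin, Sur la loi limite de l'espacement des valeurs propres d'une matrice al\'eatoire, \emph{Nuclear Phys.} \textbf{25} (1961), 447--458.

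\bibitem{L} B. Ya. Levin, \emph{Distribution of Zeros of Entire Functions}, Amer. Math. Soc., 1980.

\bibitem{Me} M. Meynig, Non-perturbative asymptotics of the eigenvalues of the spheroidal equation, arXiv:2503.06780.

\bibitem{NIST} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{RRT} J.-P. Ramis, F. Richard-Jung, J. Thomann, New eigenfunctions for the negative part of the Connes-Moscovici prolate spectrum, \emph{C. R. Math.} \textbf{363} (2025), 1065--1081.

\bibitem{Si} Y. Sibuya, \emph{Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient}, North-Holland, 1975.

\bibitem{Sl} D. Slepian, Some asymptotic expansions for prolate spheroidal wave functions, \emph{J. Math. and Phys.} \textbf{44} (1965), 99--140.

\bibitem{SP} D. Slepian, H. O. Pollak, Prolate spheroidal wave functions, Fourier analysis and uncertainty I, \emph{Bell System Tech. J.} \textbf{40} (1961), 43--63.

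\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{Vo} A. Voros, Zeta-regularisation for exact-WKB resolution of a general 1D Schr\"odinger equation, arXiv:1202.3100.

\bibitem{WW} E. T. Whittaker, G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
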